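\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,width=6.0in,height=8.25in,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}

\title[A short proof of the planar $C^{1,\alpha}$ estimate]{A short proof of the interior $C^{1,\alpha}$ estimate for the linearized Monge--Amp\`ere equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

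\begin{document}

\begin{abstract}
Wang and Zhou recently proved an interior $C^{1,\alpha}$ estimate for the
planar linearized Monge--Amp\`ere equation when the density is merely bounded
between two positive constants. We give a short and elementary proof of their
theorem. From a solution and its conjugate function we form a difference
quotient, which is symmetric in its two points and equals the gradient on the
diagonal. Its Jacobian has one sign, and its distortion is controlled by the
Laplacian of the potential. A single integration-by-parts lemma then bounds the
quotient and makes its oscillation decay. Beyond calculus, the proof uses only
John's lemma and Aleksandrov's maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a convex domain, and let $\varphi$ be a smooth convex
function satisfying
\begin{equation}\label{eq:MA}
0<\lambda\leq\det D^2\varphi\leq\Lambda<+\infty\qquad\text{in }\Omega.
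\end{equation}
We study the gradient of solutions to the linearized Monge--Amp\`ere equation
\begin{equation}\label{eq:LMA}
L_\varphi u:=\sum_{i,j}\Phi^{ij}u_{ij}=0,\qquad \Phi:=\cof D^2\varphi.
\end{equation}
Condition \eqref{eq:MA} bounds the product of the eigenvalues of $\Phi$ but not
their ratio. Estimates are therefore formulated on the sections
\[
S_\varphi(y,t):=\{x\in\Omega:\varphi^y(x)<t\},\qquad
\varphi^y(x):=\varphi(x)-\varphi(y)-\nabla\varphi(y)\cdot(x-y).
\]

The H\"older estimate for $u$ itself holds in every dimension and is due to
Caffarelli and Guti\'errez \cite{CG}. H\"older estimates for $\nabla u$ were
obtained by Guti\'errez and Nguyen \cite{GN} for continuous densities, and by
Tang and Zhang \cite{TZ} for densities of VMO type. See also Cui \cite{Cui} for
gradient potential estimates. For uniformly elliptic equations in the plane,
the theorem of Morrey \cite{Mor} and Nirenberg \cite{Ni} needs no regularity of
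the coefficients. Savin \cite{Sa} proved a Liouville theorem for Lipschitz
solutions of \eqref{eq:LMA} in $\R^2$, and suggested that the analogous
estimate should hold under \eqref{eq:MA} alone. This was established by Wang
and Zhou \cite[Theorem~1.1]{WZ}. The purpose of this paper is to give a simpler
proof.

To state the result, suppose that $\varphi(0)=0$ and $\nabla\varphi(0)=0$, and
put $S_\theta:=S_\varphi(0,\theta)$. The section $S_1$ is called
\emph{normalized} if it lies between two concentric discs of fixed radii, which
may depend on $\lambda$ and $\Lambda$. The choice of convention is immaterial,
because we use only the upper bound for $\diam S_1$.

\begin{thm}[Interior $C^{1,\alpha}$ estimate, Wang--Zhou]\label{thm:main}
Suppose that $S_1\Subset\Omega$ is normalized, that $\varphi$ is smooth and
convex near $\overline{S_1}$, and that
$0<\lambda\leq\det D^2\varphi\leq\Lambda$ in $S_1$. If
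$u\in C^\infty(S_1)\cap L^\infty(S_1)$ solves \eqref{eq:LMA} in $S_1$, then
\begin{equation}\label{eq:main}
\|\nabla u\|_{C^\alpha(S_\theta)}\leq C\osc_{S_1}u
\qquad\text{for every }\theta\in(0,1),
\end{equation}
where $\alpha=\alpha(\lambda,\Lambda)\in(0,1)$ and
$C=C(\lambda,\Lambda,\theta)$.
\end{thm}

The proof in \cite{WZ} uses the partial Legendre transform to write each
derivative of $u$ as a quotient of two adjoint solutions of a uniformly
elliptic equation. It then combines Bauman's Harnack inequality \cite{Ba} with
Caffarelli's $C^{1,\beta}$ estimate for $\varphi$ \cite{Ca} and a weighted
maximum argument. We need none of these tools. Nor do we use the Harnack
inequalities of Moser, Krylov--Safonov or Caffarelli--Guti\'errez.

\vskip 8pt

Our proof is modeled on the fact that the difference quotient of a holomorphic
function is again holomorphic. Every solution $u$ has a conjugate function $v$.
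The linear solutions $x_1$ and $x_2$ have the explicit conjugates $\varphi_2$
and $-\varphi_1$. We define $h(x,y)\in\R^2$ to be the slope of the linear
solution which, together with its conjugate, has the same increments as $(u,v)$
between $y$ and $x$:
\[
\begin{pmatrix}u(x)-u(y)\\ v(x)-v(y)\end{pmatrix}
=
\begin{pmatrix}
x_1-y_1&x_2-y_2\\
\varphi_2(x)-\varphi_2(y)&\varphi_1(y)-\varphi_1(x)
\end{pmatrix}h(x,y).
\]
The matrix is invertible for $x\neq y$ because $\nabla\varphi$ is strictly
monotone. We have $h(x,y)=h(y,x)$, and $h(x,y)\to\nabla u(y)$ as $x\to y$. When
$\varphi=|x|^2/2$, the function $h_1-ih_2$ is the complex difference quotient of
$u+iv$.

One differentiation shows that $\det Dh\leq0$ for $h=h(\cdot,y)$, and that
\[
|Dh|^2\leq C\Delta\varphi\,|\det Dh|
\]
between two normalized sections centered at $y$. The integral of
$\Delta\varphi$ is bounded by the divergence theorem. In the plane, this is
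enough to make the oscillation of each component of $h$ decay from one section
to the next. The same lemma, applied to $(u,v)$, bounds $v$ and hence $h$. The
theorem then follows from the symmetry of $h$.

Several ingredients have earlier sources. The conjugate function is classical.
It appears in \cite[Section~3]{WZ}, as does the plan of reaching $\nabla u$
through a Harnack inequality for a quotient. Expressing a solution of a planar
system in terms of two particular solutions is Bers's method of generating
pairs \cite{Be}. Lemma~\ref{lem:osc} is a standard type of estimate for maps of
integrable distortion, see \cite{VG,IS}. It combines Moser's logarithmic test
function \cite{Mos} with Lebesgue's device of applying the maximum principle
inside a well-chosen curve. Compare also the planar case in \cite{BS}. The use
of $\Delta\varphi$ to measure the degeneracy of $\Phi$ is familiar, for example
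from \cite{Le}. What we believe to be new is the use of the two-point quotient
$h$ for \eqref{eq:LMA}, through its distortion bound in
Lemma~\ref{lem:quotient}.

\vskip 8pt

Section~\ref{sec:prelim} contains the classical facts about sections that we
need, with proofs. In Section~\ref{sec:quotient}, we construct the difference
quotient and prove that its oscillation decays. In Section~\ref{sec:main}, we
bound the quotient and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Subscripts on scalar functions denote partial derivatives. For a matrix $A$, we
write $|A|$ for its Hilbert--Schmidt norm. The $C^\alpha$ norm is the sum of
the supremum norm and the H\"older seminorm. In Sections~\ref{sec:prelim}
and~\ref{sec:quotient}, $\Omega\subset\R^2$ is any convex domain and $\varphi$
is a smooth convex function satisfying \eqref{eq:MA}. Thus $D^2\varphi>0$, and
the boundary of a section $S_\varphi(y,t)\Subset\Omega$ is the smooth closed
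convex curve $\{\varphi^y=t\}$.

We quote two results about a bounded convex domain $S\subset\R^2$.
\begin{itemize}
\item \emph{John's lemma} \cite{Jo}. There is an ellipse $E\subset S$ whose
dilation by the factor $2$ about its center contains $S$.
\item \emph{Aleksandrov's maximum principle} \cite[Theorem~1.4.2]{Gu}. If
$\psi\in C^2(S)\cap C(\overline S)$ is convex and vanishes on $\partial S$,
then, with an absolute constant $C$,
\[
\psi(x)^2\leq C\diam S\,\dist(x,\partial S)\int_S\det D^2\psi
\qquad\text{for all }x\in S.
\]
\end{itemize}

\begin{lem}\label{lem:sections}\leavevmode
\begin{enumerate}[\rm(i)]
\item If $S_\varphi(y,2t)\Subset\Omega$, there is a matrix $T$ with $\det T=t$
such that $T^{-1}S_\varphi(y,2t)$ has diameter at most $8\lambda^{-1/4}$.
\item If $S_\varphi(y,t)\Subset\Omega$ has diameter at most $R$ and $0<s<t$,
then
\[
\sup_{S_\varphi(y,s)}|\nabla\varphi^y|+\int_{S_\varphi(y,s)}\Delta\varphi
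\leq C(\Lambda,R,s,t).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) After a linear change of variables of determinant one, John's lemma gives
$B_r(x_0)\subset S_\varphi(y,2t)\subset B_{2r}(x_0)$. Since
$\Delta\varphi\geq2\sqrt\lambda$, the function
$\varphi^y-\frac12\sqrt\lambda\,|x-x_0|^2$ is subharmonic. Hence
$0\leq\varphi^y(x_0)\leq2t-\frac12\sqrt\lambda\,r^2$, that is,
$4r\leq8\lambda^{-1/4}\sqrt t$. It remains to dilate by $t^{-1/2}$.

(ii) By Aleksandrov's principle for $\varphi^y-t$, every point of
$S_\varphi(y,s)$ has distance at least $d=d(\Lambda,R,s,t)>0$ from
$\partial S_\varphi(y,t)$. As $\varphi^y$ is convex and nonnegative,
$|\nabla\varphi^y|\leq t/d$ in $S_\varphi(y,s)$. The convex curve
$\partial S_\varphi(y,s)$ has length at most $\pi R$, so the divergence theorem
gives $\int_{S_\varphi(y,s)}\Delta\varphi\leq\pi Rt/d$.
\end{proof}

The next lemma is the strict convexity theorem of Aleksandrov and Heinz
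\cite{He}. We reproduce a well-known proof, compare \cite[Remark~3.2]{TW}.

\begin{lem}\label{lem:Heinz}
If $B_{2\delta}(y)\subset\Omega$ and $|\nabla\varphi^y|\leq L$ in
$B_{2\delta}(y)$, then $S_\varphi(y,c)\subset B_\delta(y)$ for some
$c=c(\lambda,L,\delta)>0$.
\end{lem}

\begin{proof}
Let $\psi:=\varphi^y$ and $t:=\min_{\partial B_\delta(y)}\psi>0$. By convexity,
it suffices to bound $t$ from below. After a rigid motion, $y=0$ and
$\psi(\delta,0)=t$. Then $0\leq\psi\leq t+Lx_2$ on $[0,\delta]^2$. Convexity in
$x_1$ gives $|\psi_1|\leq3(t+Lx_2)/\delta$ for
$x_1\in I:=[\delta/3,2\delta/3]$. Since $\psi_{11}\psi_{22}\geq\lambda$, the
Cauchy--Schwarz inequality yields, for $0\leq x_2\leq\delta$,
\[
\frac{\lambda\delta^2}{9}
\leq\int_I\psi_{11}\dd x_1\int_I\psi_{22}\dd x_1
\leq\frac{6(t+Lx_2)}{\delta}\int_I\psi_{22}\dd x_1.
\]
Divide by $t+Lx_2$, integrate in $x_2$, and use
$\int_0^\delta\psi_{22}\dd x_2\leq2L$. The result is
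$\log(1+L\delta/t)\leq36L^2/(\lambda\delta^2)$.
\end{proof}

\section{Conjugate functions and difference quotients}\label{sec:quotient}

Let $u$ be a smooth solution of \eqref{eq:LMA} in $\Omega$, and let $J$ be the
rotation $J(p_1,p_2):=(-p_2,p_1)$. Then $J\Phi=D^2\varphi\,J$. The matrix
$\Phi$ is divergence free, so $\Div(\Phi\nabla u)=0$. Since $\Omega$ is convex,
there is a \emph{conjugate function} $v$ with
\begin{equation}\label{eq:conjugate}
\nabla v=J\Phi\nabla u=D^2\varphi\,J\nabla u.
\end{equation}
Put $f:=(u,v)$. For $p\in\R^2$, let $B(p)$ be the matrix with rows $p$ and
$J\Phi p$. It is linear in $p$, it depends on $x$ through $\Phi$, and
\eqref{eq:conjugate} reads $Df=B(\nabla u)$. We have
\begin{equation}\label{eq:B}
\det B(p)=\Phi p\cdot p\geq0,\qquad
|B(p)|^2\leq\kappa\,\Delta\varphi\,\det B(p),\qquad \kappa:=1+\lambda^{-1}.
\end{equation}
Indeed, let $\mu_1\leq\mu_2$ be the eigenvalues of $\Phi$, which are also those
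of $D^2\varphi$. Then $|p|^2+|\Phi p|^2\leq(\mu_1^{-1}+\mu_2)\,\Phi p\cdot p$,
where $\mu_1^{-1}\leq\mu_2/\lambda$ and $\mu_2\leq\Delta\varphi$.

For $x,y\in\Omega$, define the $2\times2$ matrix $M(x,y)$ by
\[
M(x,y)p:=\bigl(p\cdot(x-y),\ Jp\cdot(\nabla\varphi(x)-\nabla\varphi(y))\bigr).
\]
This is the matrix displayed in the introduction. For a constant vector $p$,
\begin{equation}\label{eq:DM}
D_x\bigl(M(x,y)p\bigr)=B(p).
\end{equation}
For $x\neq y$, convexity gives
\begin{equation}\label{eq:rho}
\rho:=-\det M(x,y)=(x-y)\cdot\nabla\varphi^y(x)\geq\varphi^y(x)>0,
\end{equation}
and therefore
\begin{equation}\label{eq:M}
|M^{-1}|=\frac{|M|}{\rho},\qquad |M|^2=|x-y|^2+|\nabla\varphi^y(x)|^2.
\end{equation}
The \emph{difference quotient} of $f$ is
\begin{equation}\label{eq:h}
h(x,y):=M(x,y)^{-1}\bigl(f(x)-f(y)\bigr)\quad(x\neq y),\qquad
h(y,y):=\nabla u(y).
\end{equation}
Since $M(y,x)=-M(x,y)$, it is symmetric: $h(x,y)=h(y,x)$.

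\begin{lem}\label{lem:quotient}
Fix $y\in\Omega$. The map $h=h(\cdot,y)$ is locally Lipschitz in $\Omega$. In
$\Omega\setminus\{y\}$ it is smooth and satisfies
\begin{equation}\label{eq:distortion}
\det Dh\leq0,\qquad
|Dh|^2\leq\kappa\,\Delta\varphi\,
\frac{|x-y|^2+|\nabla\varphi^y|^2}{\varphi^y}\,|\det Dh|.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $f-f(y)=Mh$ and using \eqref{eq:DM}, we find
$B(\nabla u)=B(h)+M\,Dh$. Thus
\begin{equation}\label{eq:key}
M\,Dh=B(\nabla u-h).
\end{equation}
Write $B$ for the right-hand side. Taking determinants gives
$\det Dh=-\rho^{-1}\det B\leq0$. By \eqref{eq:B} and \eqref{eq:M},
\[
|Dh|^2\leq\frac{|M|^2}{\rho^2}\,|B|^2
\leq\frac{|M|^2}{\rho^2}\,\kappa\,\Delta\varphi\,\det B
=\kappa\,\Delta\varphi\,\frac{|M|^2}{\rho}\,|\det Dh|.
\]
Together with \eqref{eq:rho} and \eqref{eq:M}, this proves
\eqref{eq:distortion}.

It remains to examine $h$ near $y$. The constants in this paragraph may depend
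on $u$ and $\varphi$, and they do not enter any later estimate. By
\eqref{eq:DM}, the smooth map $f-f(y)-M\nabla u(y)$ vanishes at $y$ together
with its derivative, so it is $O(|x-y|^2)$. Since $D^2\varphi(y)>0$, we have
$|M^{-1}|=O(|x-y|^{-1})$. Hence $h-\nabla u(y)=O(|x-y|)$. So $h$ is continuous
at $y$, and \eqref{eq:key} shows that $Dh$ is bounded near $y$.
\end{proof}

The following lemma will be applied both to $h$ and to $f$.

\begin{lem}\label{lem:osc}
Let $S:=S_\varphi(y,t)\Subset\Omega$ and $S':=S_\varphi(y,t/2)$. Let
$F=(w,z):\overline S\to\R^2$ be Lipschitz, and smooth in $S\setminus\{y\}$.
Suppose that, in $S\setminus\{y\}$, $\det DF$ does not change sign and
\[
|DF|^2\leq K\,|\det DF|,\qquad\text{with}\qquad
\frac{16}{t^2}\int_{S\setminus S'}K\,|\nabla\varphi^y|^2\leq N,
\]
for a continuous function $K\geq0$ on $S\setminus\{y\}$ and a number $N>0$.
Then:
\begin{enumerate}[\rm(i)]
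\item for $0<s\leq t$, the maximum and the minimum of $w$ and of $z$ over
$\overline{S_\varphi(y,s)}$ are attained on $\partial S_\varphi(y,s)$;
\item $\osc_{S'}w\leq(1-e^{-N})\osc_Sw$ and $\osc_{S'}z\leq N\osc_Sw$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U=S_\varphi(y,s)$ with $0<s\leq t$. If $\zeta$ is Lipschitz in
$\overline U$ and vanishes on $\partial U$, then
\begin{equation}\label{eq:null}
\int_U(\zeta_1z_2-\zeta_2z_1)=0.
\end{equation}
For $\zeta\in C_c^\infty(U)$ this is an integration by parts, and the general
case follows by approximation in $W^{1,2}_0(U)$.

(i) Take $\zeta=(w-\max_{\partial U}w)^+$. Then \eqref{eq:null} gives
$\int_{\{\zeta>0\}}\det DF=0$. Hence $\det DF$, and with it $DF$, vanishes
almost everywhere in $\{\zeta>0\}$. So $\nabla\zeta=0$ almost everywhere, and
$\zeta\equiv0$. The other three assertions follow because the hypotheses are
preserved when we change the sign of $w$ or exchange $w$ and $z$.

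(ii) By adding a constant, we may assume that $\inf_Sw=\varepsilon>0$. Set
\[
\eta:=\min\Bigl\{1,\,2-\frac{2\varphi^y}{t}\Bigr\},\qquad
X:=\int_{S\setminus S'}\eta\,|\nabla\eta|\,\frac{|DF|}{w}<\infty.
\]
Using \eqref{eq:null} with $U=S$ and $\zeta=\eta^2/w$, and the constant sign of
$\det DF$, we obtain
\[
\int_S\eta^2\,\frac{|\det DF|}{w^2}
=\Bigl|\int_S\frac{2\eta}{w}\,(\eta_1z_2-\eta_2z_1)\Bigr|\leq2X.
\]
The Cauchy--Schwarz inequality now gives
\[
X^2\leq\int_{S\setminus S'}K\,|\nabla\eta|^2\cdot
\int_S\eta^2\,\frac{|\det DF|}{w^2}\leq\frac N4\cdot2X,
\]
so $X\leq N/2$. By the coarea formula,
\[
X=\int_0^1\tau\Bigl(\int_{\{\eta=\tau\}}\frac{|DF|}{w}\dd\mathcal H^1\Bigr)\dd\tau.
\]
Hence there is a curve $\Gamma=\partial S_\varphi(y,s)$, with $t/2<s<t$, for
which $\int_\Gamma|DF|/w\dd\mathcal H^1\leq N$. As $\Gamma$ is connected,
$\osc_\Gamma\log w\leq N$ and $\osc_\Gamma z\leq N\sup_Sw$. By (i), the same
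bounds hold on $S'$. In particular $\inf_{S'}w\geq e^{-N}\sup_{S'}w$, and we
conclude that
\[
\osc_{S'}w\leq(1-e^{-N})\sup_Sw,\qquad \osc_{S'}z\leq N\sup_Sw.
\]
Finally, $\sup_Sw=\osc_Sw+\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{prop:decay}
There is $\alpha=\alpha(\lambda,\Lambda)\in(0,1)$ such that, whenever
$S_\varphi(y,2t)\Subset\Omega$ and $\nu\in\R^2$,
\[
\osc_{S_\varphi(y,t/2)}\nu\cdot h(\cdot,y)
\leq2^{-\alpha}\osc_{S_\varphi(y,t)}\nu\cdot h(\cdot,y).
\]
\end{prop}

\begin{proof}
We first normalize the section. With $T$ from Lemma~\ref{lem:sections}(i), put
\[
x=y+T\xi,\qquad
\widetilde\varphi(\xi):=\frac{\varphi^y(x)}{t},\qquad
(\widetilde u,\widetilde v)(\xi):=(u,v)(x).
\]
Then $\det D^2\widetilde\varphi(\xi)=\det D^2\varphi(x)$, and
$S_{\widetilde\varphi}(0,s)$ corresponds to $S_\varphi(y,st)$. The identity
$TJT^\top=(\det T)J=tJ$ gives
\[
\nabla\widetilde v=D^2\widetilde\varphi\,J\nabla\widetilde u,\qquad
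\widetilde M(\xi,0)\,T^\top=M(x,y).
\]
So $\widetilde v$ is conjugate to $\widetilde u$, and the new difference
quotient is $\widetilde h(\xi,0)=T^\top h(x,y)$. Thus
$\nu\cdot h=(T^{-1}\nu)\cdot\widetilde h$. Since $\nu$ is arbitrary, we may drop
the tildes and assume that
\[
y=0,\qquad t=1,\qquad \varphi^y=\varphi,\qquad
\diam S_\varphi(0,2)\leq8\lambda^{-1/4},\qquad |\nu|=1.
\]

The map $F:=(\nu\cdot h,\,J\nu\cdot h)$ differs from $h=h(\cdot,0)$ by a
rotation of the target, so it also satisfies \eqref{eq:distortion}. By
Lemma~\ref{lem:sections}(ii), the quantities $|x|$ and $|\nabla\varphi|$ on
$S_\varphi(0,1)$, and the integral of $\Delta\varphi$ over this set, are
bounded in terms of $\lambda$ and $\Lambda$. Outside $S_\varphi(0,1/2)$ we have
$\varphi\geq1/2$. Therefore Lemma~\ref{lem:osc} applies to $F$ with
$K=\kappa\,\Delta\varphi\,(|x|^2+|\nabla\varphi|^2)/\varphi$ and
$N=N(\lambda,\Lambda)$. Choose $\alpha\in(0,1)$ with
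$1-e^{-N}\leq2^{-\alpha}$.
\end{proof}

\section{Boundedness of the difference quotient and proof of Theorem~\ref{thm:main}}\label{sec:main}

We now assume the hypotheses of Theorem~\ref{thm:main} and use the preceding
sections with $S_1$ in place of $\Omega$. Fix $\theta\in(0,1)$. From here on,
all constants depend only on $\lambda$, $\Lambda$ and $\theta$.

Let $\theta_1:=(1+\theta)/2$. Lemma~\ref{lem:sections}(ii), with $s=\theta_1$
and $t=(1+\theta_1)/2$, provides $L$ such that
\begin{equation}\label{eq:L}
\sup_{S_{\theta_1}}|\nabla\varphi|+\int_{S_{\theta_1}}\Delta\varphi\leq L.
\end{equation}
Let $y\in S_\theta$ and $\delta:=(\theta_1-\theta)/(2L)$. Then
$B_{2\delta}(y)\subset S_{\theta_1}$, and $|\nabla\varphi^y|\leq2L$ in
$S_{\theta_1}$. By Lemma~\ref{lem:Heinz}, there is a constant $t_0>0$ with
\begin{equation}\label{eq:t0}
S_\varphi(y,2t_0)\subset S_{\theta_1}\qquad\text{for all }y\in S_\theta.
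\end{equation}

\begin{prop}\label{prop:bound}
If $y\in S_\theta$ and $x\in S_\varphi(y,t_0)$, then
$|h(x,y)|\leq C\osc_{S_1}u$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:osc} to $f=(u,v)$ on $S_\varphi(y,2t_0)$. By
\eqref{eq:B} we can take $K=\kappa\,\Delta\varphi$, and by \eqref{eq:L} and
\eqref{eq:t0} we can take $N=16\kappa L^3/t_0^2$. Part (ii) of the lemma gives
\[
\osc_{S_\varphi(y,t_0)}v\leq N\osc_{S_1}u.
\]
For $x\in\partial S_\varphi(y,t_0)$ we therefore have
$|f(x)-f(y)|\leq C\osc_{S_1}u$. At such points $|M|\leq C$ and $\rho\geq t_0$,
so $|h(x,y)|\leq C\osc_{S_1}u$ by \eqref{eq:M} and \eqref{eq:h}. By
Lemma~\ref{lem:quotient} and Lemma~\ref{lem:osc}(i), both components of
$h(\cdot,y)$ obey the maximum and minimum principles. The bound thus extends to
all of $S_\varphi(y,t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $x=y$ in Proposition~\ref{prop:bound} gives
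\begin{equation}\label{eq:Lip}
\sup_{S_\theta}|\nabla u|\leq C\osc_{S_1}u.
\end{equation}
Next let $y\in S_\theta$ and $x\in S_\varphi(y,t_0)\setminus\{y\}$. Choose the
integer $k\geq0$ with $2^{-k-1}t_0\leq\varphi^y(x)<2^{-k}t_0$. Both $x$ and $y$
lie in $S_\varphi(y,2^{-k}t_0)$. By \eqref{eq:t0}, we may apply
Proposition~\ref{prop:decay} $k$ times to each component of $h(\cdot,y)$,
starting from $t=t_0$. Together with Proposition~\ref{prop:bound}, this yields
\begin{equation}\label{eq:pointwise}
|h(x,y)-\nabla u(y)|\leq C\,2^{-k\alpha}\osc_{S_1}u
\leq C\,\varphi^y(x)^\alpha\osc_{S_1}u.
\end{equation}

Now take distinct points $x,y\in S_\theta$. By \eqref{eq:L}, both
$\varphi^y(x)$ and $\varphi^x(y)$ are at most $2L|x-y|$. If $2L|x-y|<t_0$, then
\eqref{eq:pointwise} holds for $(x,y)$ and for $(y,x)$. Since $h$ is symmetric,
\[
|\nabla u(x)-\nabla u(y)|
\leq|\nabla u(x)-h(y,x)|+|h(x,y)-\nabla u(y)|
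\leq C\,|x-y|^\alpha\osc_{S_1}u.
\]
If $2L|x-y|\geq t_0$, the same bound for $|\nabla u(x)-\nabla u(y)|$ follows
from \eqref{eq:Lip}. This proves \eqref{eq:main}.
\end{proof}

\end{document}
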